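# How Tamper-Proof Can a Parliament Be? Tight Bounds for All Proportional Apportionment Methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** An apportionment method turns the vote counts of $m$ parties into seats, and a strategic campaign tries to change the result by moving few votes. Earlier work fixes the method and studies the complexity of finding a best campaign. We determine how much protection any proportional method can offer. Let $Q$ be the number of votes per seat, and let the vote counts be uniformly distributed. Under D'Hondt, Sainte-Laguë, and the largest-remainder method, moving $O(Q/m)$ votes typically changes the parliament. We construct a method that satisfies quota and whose margin of victory is asymptotically exponential with mean $Q/(4\ln m)$. We prove that no quota method is asymptotically better at any quantile. A polynomial-time variant loses only an arbitrarily small power of $\log m$. With $q$ districts and bounded deviation from proportionality, the best margin is of order $Q/\log(qm)$. Finally, we prove a square-root law: under every proportional method, the votes for a constant number of seats let an average coalition gain $\Omega(\sqrt m)$ seats. This bound is tight.

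## 1 Introduction

Many parliaments are elected from party lists. Each party is entitled to a fractional number of seats, and an apportionment method rounds these numbers [1]. Near a rounding boundary, a few votes decide a seat. This matters to anyone who can persuade, bribe, or miscount voters. It also matters to auditors, who must inspect more ballots when the margin is small [19].

Bredereck et al. [3] study such attacks under the name *strategic campaigns*. They compute optimal campaigns for the standard methods in polynomial time, and their experiments show that small budgets can be very effective. As a countermeasure they propose the second-chance mode, which reassigns the votes of parties below the electoral threshold and makes optimal campaigns NP-hard to find.

Worst-case hardness does not say how many votes an attacker needs, and it does not rule out simple attacks on typical elections. We therefore ask two questions about all proportional methods at once, including those not yet invented. How expensive can we make it to change the parliament at all? And how few seats can a given budget be made to buy?

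**Related Work.** The complexity of bribery was first studied by Faliszewski et al. [6], and Xia [22] studies margins of victory for single-winner rules. The work closest to ours is that of Bredereck et al. [3] and that of Barr et al. [2], who consider bribery on behalf of coalitions. Both analyze given electoral systems. Uniformly random vote shares are a standard model in the study of seat biases [7, 18]. We know of no earlier bounds on tampering that range over all proportional methods.

Stability under small changes of the input has been studied for committee elections [8] and for rounding with a fixed sum [5]. Those guarantees concern a change chosen without knowledge of the random choices, whereas our attacker knows them all. Our constructions are in the spirit of the noise-resistant rounding of Kindler et al. [9], who treat Euclidean perturbations. Related partitions of normed spaces appear in [14, 20].

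We borrow several tools. Our main method samples the exponential mechanism [12] with shared exponential clocks, a combination related to [4, 13]. Its efficient variant uses Poisson representations [10] and merges lists along a tree, as in [11, 21]. The use of Plünnecke's inequality for isoperimetric problems goes back to Ruzsa [17].

**Our Contribution.** Let $Q$ be the number of votes per seat and $m$ the number of parties.

Our main result answers the first question, including the constant (Theorem 2). Under any method that satisfies quota, at most an $e^{-t}+o(1)$ fraction of elections withstands a budget of $tQ/(4\ln m)$ votes. A perturbed largest-remainder method attains this bound for all $t$ simultaneously. The standard methods withstand only $O(Q/m)$ votes (Proposition 1).

The matching attack tries all transfers from one party to another, so it needs only $m(m-1)$ evaluations of the method. Computational hardness thus cannot raise the barrier, and the attack also works in the second-chance mode (Corollary 1). We further give a polynomial-time method with a nearly optimal margin (Theorem 3) and settle the order of the best margin for multiple districts (Theorem 4).

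For the second question, we show that under every proportional method, $\varepsilon Q$ votes buy an average coalition $\Omega(\sqrt{\varepsilon m})$ seats in most elections (Theorem 5). This holds for all $\varepsilon$ between a constant and a constant fraction of $m$. Hence no method can keep an attacker's influence proportional to the budget. The largest-remainder method matches the bound (Proposition 2).

## 2 Preliminaries

We write $[m]=\{1,\dots,m\}$, and $e_i$ for the $i$-th unit vector. For a logical expression $P$, the value $[P]$ is $1$ if $P$ holds and $0$ otherwise.

### 2.1 Useful Tools

For sets of vectors, $X+B$ is the set of pairwise sums, and $kB=B+\dots+B$ has $k$ summands.

**Lemma 1** (Plünnecke [16]; see Petridis [15]). *Let $S$ and $B$ be finite nonempty subsets of an abelian group, and let $k\ge1$ be an integer. Then some nonempty $X\subseteq S$ satisfies $|X+kB|\le(|S+B|/|S|)^k\,|X|$.*

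The second tool is a standard property of exponential clocks.

**Lemma 2.** *Let $S$ be a countable set with positive weights $W_s$ of finite total $W(S)$. Let $E_s$, $s\in S$, be independent exponential variables of mean one. Let $S'\subseteq S$ and $\xi\ge0$. With probability at least $e^{-\xi}W(S')/W(S)$, some $s\in S'$ leads by $\xi$, meaning that $W_s/E_s>e^{\xi}\,W_t/E_t$ for all $t\ne s$.*

*Proof.* The minimum of $E_t/W_t$ over $t\neq s$ is exponential with rate $W(S)-W_s$. So $s$ leads by $\xi$ with probability
$$\frac{W_s}{W_s+e^{\xi}(W(S)-W_s)}\ge e^{-\xi}\frac{W_s}{W(S)}.$$
These events are disjoint. ∎

### 2.2 Apportionment Methods

There are $m\ge2$ parties, $h$ seats, and $n=hQ$ voters, where $Q$ is a positive integer. An *election* is a vector $v\in\mathbb N^m$ with sum $n$, and $\Omega$ is the set of elections. The vector of *fair shares* is $x=v/Q$. An *allocation* is a vector $a\in\mathbb N^m$ with sum $h$.

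A *method* is any function $f$ from elections to allocations. It has *error below* $\Delta$ if $\|f(v)-x\|_\infty<\Delta$ for all $v$. By a proportional method we mean one whose error is below a constant. A method satisfies *quota* if its error is below $1$, and $a$ is a *quota allocation* for $x$ if $\|a-x\|_\infty<1$.

The standard methods give the $k$-th seat of party $i$ a priority and fill the $h$ seats of highest priority. Ties favor the lower party index. The priority is $v_i/(k-1+\gamma)$ for D'Hondt ($\gamma=1$) and Sainte-Laguë ($\gamma=1/2$). It is $x_i-k+1$ for the largest-remainder method (LRM).

Our own methods are specified by tables of random numbers. A table is drawn once and published before the election. It then defines a deterministic method, and the attacker knows the entire table.

### 2.3 Campaigns and Margins

Turning $v$ into $v'$ requires changing $d(v,v')=\frac12\|v-v'\|_1$ votes. A *campaign* with budget $K$ may reach any $v'$ with $d(v,v')\le K$. We always write $\varepsilon=K/Q$. The new fair shares $y=v'/Q$ satisfy $\|y-x\|_1\le2\varepsilon$ and $\|y-x\|_\infty\le\varepsilon$.

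An election is *$K$-robust* if no campaign with budget $K$ changes its outcome. Equivalently, no party can gain a seat in the apportionment bribery problem of [3]. The *margin* is the least $K$ for which the election is not $K$-robust.

A *$K$-transfer* moves $\min\{K,v_j\}$ votes from one party $j$ to one other party. An election is *$K$-stable* if no $K$-transfer changes its outcome. The fractions of $K$-robust and $K$-stable elections in $\Omega$ are denoted by $\mathrm{rob}_f(K)$ and $\mathrm{stab}_f(K)$. Clearly $\mathrm{rob}_f(K)\le\mathrm{stab}_f(K)$.

**Example 1.** Let $h=10$, $Q=100$, and $v=(438,342,149,71)$. LRM returns $(4,3,2,1)$. Moving four votes from the third party to the second gives $(4,4,1,1)$, while three votes change nothing. The margin is $4$.

Random elections are uniform on $\Omega$. If $r<m$ given parties have prescribed counts of total $s\le n$, there are $\binom{n-s+m-r-1}{m-r-1}$ ways to complete the election. This gives the following fact.

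> **(F)** The joint probability mass function of any $r<m$ vote counts is nonincreasing in each coordinate and is at most $(m/n)^r$.

## 3 The Cost of Changing the Parliament

### 3.1 Single-District Case

We start with the methods in common use.

**Proposition 1.** *Let $f$ be D'Hondt, Sainte-Laguë, or LRM. If $n\ge m$ and $K<Q$, then $\mathrm{rob}_f(K)\le e^{-(m-1)\varepsilon/2}$.*

*Proof.* Fix an allocation $a$. For $i\ne j$ with $a_j\ge1$, define the linear form
$$L_{ij}(v)=(a_i+\gamma)v_j-(a_j-1+\gamma)v_i\qquad\text{or}\qquad L_{ij}(v)=h(v_j-v_i)-(a_j-a_i-1)\textstyle\sum_l v_l$$
for the divisor methods and for LRM, respectively. For any positive number of voters, $f(v)=a$ holds exactly if all $L_{ij}(v)\ge0$, with strict inequality when $i<j$. We have $L_{ij}(a)\le L_{ij}(e_j-e_i)$. In the two cases this reads $\gamma a_j+(1-\gamma)a_i\le a_i+a_j+2\gamma-1$ and $h\le2h$.

Let $v$ be $K$-robust with outcome $a$, and put $\bar v=v-Ka$. Its sum is $\bar n=n-hK>0$. A party with a seat has more than $K$ votes in $v$, since otherwise a campaign could take all its votes. Hence $v+K(e_i-e_j)$ is an election with outcome $a$, and
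$$L_{ij}(\bar v)\ge L_{ij}\bigl(v+K(e_i-e_j)\bigr).$$
So $\bar v$ satisfies all the inequalities for $a$.

Moreover, $\bar v_j\ge0$ for all $j$. This is clear if $a_j=0$. Otherwise, for the divisor methods, use $L_{ij}(\bar v)\ge0$ for an $i$ with $\bar v_i>0$. For LRM, sum $L_{ij}(\bar v)\ge0$ over all $i$, including the trivial case $i=j$, to get $h\bar v_j\ge(a_j-1)\bar n$.

Thus $\bar v$ is an election with $\bar n$ voters, and it determines $v=\bar v+Kf(\bar v)$. Therefore
$$\mathrm{rob}_f(K)\le\binom{\bar n+m-1}{m-1}\Big/\binom{n+m-1}{m-1}\le\Bigl(1-\frac{hK}{2n}\Bigr)^{m-1}.\qquad∎$$

The next theorem assumes nothing but proportionality. It shows that typical margins are $O(\Delta Q/\log m)$.

**Theorem 1.** *Let $f$ have error below $\Delta$, where $\Delta=1$ or $h\ge\Delta m$. For $K\ge1$ and $k=\lceil2\Delta/\varepsilon\rceil$, we have $\mathrm{stab}_f(K)\le m^{-1/k}$.*

*Proof.* Fix an allocation $a$. Let $\Omega_a=f^{-1}(a)$, and let $S_a$ be the set of its $K$-stable elements, which we may assume to be nonempty. Choose $j$ with $a_j\ge\Delta$. Every $v\in S_a$ has $v_j>K$, because a party without votes gets fewer than $\Delta$ seats. So the set $B=\{K(e_i-e_j):i\in[m]\}$, which contains $0$, satisfies $S_a+B\subseteq\Omega_a$.

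Take $X\subseteq S_a$ from Lemma 1. Two elements of $\Omega_a$ differ by less than $2\Delta Q\le kK$ in each coordinate. Hence the $m$ translates $X+kK(e_i-e_j)$ are pairwise disjoint, and
$$m|X|\le|X+kB|\le(|\Omega_a|/|S_a|)^k|X|.$$
Thus $|S_a|\le m^{-1/k}|\Omega_a|$. Sum over $a$. ∎

The argument extends to an electoral threshold $\tau\ge1$. Here, parties with fewer than $\tau$ top choices get no seats. Their ballots are discarded in the top-choice mode of [3]. In the second-chance mode, each such ballot supports its highest-ranked remaining party. Seats are then computed from the resulting supports.

**Corollary 1.** *In either mode, suppose that the error with respect to the supports is below $\Delta$. Fix the set of $m'$ parties that reach the threshold, and fix the ballots of the voters of all other parties. Among the vote counts consistent with these data, at most an $(m')^{-1/\lceil2\Delta/\varepsilon\rceil}$ fraction is $K$-stable.*

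*Proof.* In this class, the support of a remaining party is its vote count plus a constant, and the total support is a constant of at most $n$. So elections with the same outcome again differ by less than $2\Delta Q$ in each coordinate. In a $K$-stable election, a party with a seat has at least $\tau+K$ votes. Transfers from it to other remaining parties therefore stay in the class, and the previous proof applies. ∎

We now determine the optimum for quota methods. Until the end of Section 3.2, we let
$$m\to\infty,\qquad h/m\to\infty,\qquad Q/\ln m\to\infty,\tag{1}$$
assume that $m$ is large, and put
$$\eta=\max\Bigl\{\frac1{\sqrt{\ln m}},\sqrt{\frac{128m}{h}}\Bigr\},\qquad c=\frac{\ln(4m/\eta^2)}{1/2-2\eta},\qquad w_a(x)=e^{-c\|x-a\|_2^2/2}.$$
Then $\eta\to0$ and $2\ln m\le c=(2+o(1))\ln m$. Moving a seat from $i$ to $j\ne i$ changes the weight according to
$$w_{a-e_i+e_j}(x)=w_a(x)\,e^{c\,((a_i-x_i)+(x_j-a_j)-1)}.\tag{2}$$

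LRM maximizes $w_a(x)$. We perturb this objective with one random number for each whole allocation.

**Definition 1 (perturbed LRM).** The table holds independent exponential variables $E_a$ of mean one, one for each integer vector $a$ with sum $h$. Given $x$, the method returns a quota allocation that maximizes $w_a(x)/E_a$.

Let $x_i^{\uparrow}=\lceil x_i-\frac12+\eta\rceil$ and $x_i^{\downarrow}=\lfloor x_i+\frac12-\eta\rfloor$. Call an election *balanced* if
$$\sum_ix_i^{\uparrow}\ge h+\frac{\eta m}2\qquad\text{and}\qquad\sum_ix_i^{\downarrow}\le h-\frac{\eta m}2.$$

**Lemma 3.** *At most a $2e^{-\eta^2m/64}=o(1)$ fraction of elections is not balanced.*

*Proof.* Let $\phi_i$ be the fractional part of $x_i$. The two conditions say that $\sum_i([\phi_i>\frac12-\eta]-\phi_i)$ and $\sum_i(\phi_i-[\phi_i\ge\frac12+\eta])$ are at least $\eta m/2$.

First let $\phi$ be uniform among the vectors in $\{0,\frac1Q,\dots,\frac{Q-1}Q\}^m$ with an integer sum. Its first $m-1$ coordinates are independent and uniform. Each summand lies in $[-1,1]$ and has mean at least $\eta-\frac1{2Q}\ge\frac78\eta$. If a condition fails, its first $m-1$ summands fall short of their expected sum by at least $\frac38\eta m-2\ge\eta m/4$. By Hoeffding's inequality, this has probability at most $e^{-\eta^2m/32}$.

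A vector $\phi$ with sum $s\in\{0,\dots,m-1\}$ comes from exactly $\binom{h-s+m-1}{m-1}$ elections. These numbers differ by a factor of at most $(1+\frac m{h-m})^m\le e^{2m^2/h}\le e^{\eta^2m/64}$. The claim follows. ∎

Let $A^\circ(x)$ be the set of allocations $a$ with $\|a-x\|_\infty<1-\eta$.

**Lemma 4.** *In a balanced election, $A^\circ(x)$ carries at least a $1-\eta$ share of the total weight of all integer vectors with sum $h$.*

*Proof.* Fix $i$, and consider a vector $a$ with $a_i-x_i\ge1-\eta$. The positive numbers among $t_j=x_j^{\uparrow}-a_j$ sum to at least $\eta m/2$. If $t_j\ge1$, then $x_j-a_j>t_j-\frac12-\eta$, and in particular $j\neq i$. By (2), moving a seat from $i$ to such a $j$ multiplies the weight by at least
$$e^{c(1/2-2\eta)}e^{c(t_j-1)}\ge\frac{4m}{\eta^2}\,t_j.$$
So the vectors obtained from $a$ in this way have total weight at least $(2m^2/\eta)\,w_a(x)$. Each vector is obtained from at most $m$ vectors $a$. Hence the vectors with $a_i-x_i\ge1-\eta$ carry at most an $\eta/(2m)$ share.

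The case $x_i-a_i\ge1-\eta$ is symmetric, with $t_j=a_j-x_j^{\downarrow}$. Add the $2m$ bounds. ∎

**Theorem 2.** *Assume (1), and let $K_t=\lfloor tQ/(4\ln m)\rfloor$.*

1. *For each fixed $t>0$, uniformly over all quota methods $f$,*
$$\mathrm{rob}_f(K_t)\le\mathrm{stab}_f(K_t)\le e^{-t}+o(1).$$
2. *With probability $1-o(1)$ over its table, perturbed LRM satisfies*
$$\sup_{t>0}\,\bigl|\mathrm{rob}_f(K_t)-e^{-t}\bigr|=o(1).$$

*Proof.* Fix $t$, and put $K=K_t$.

For the first part, let $k=\lceil(\frac12+\eta)/\varepsilon\rceil=(2+o(1))(\ln m)/t$. Fix an outcome $a$, and let $S_a$ be the set of balanced $K$-stable elections in $\Omega_a$, assumed nonempty. Put $B=\{K(e_i-e_j):i\in[m],\ a_j\ge1\}$. As in Theorem 1, $S_a+B\subseteq\Omega_a$. Take $X\subseteq S_a$ from Lemma 1.

Let $v\in X$. Quota gives $x_i^\uparrow\le a_i+1$ for all $i$. By balance, at least $\eta m/2$ parties $i$ have $a_i<x_i^\uparrow$, that is, $x_i-a_i>\frac12-\eta$. Likewise, at least $\eta m/2$ parties $j$ have $a_j-x_j>\frac12-\eta$, and these have $a_j\ge1$.

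For each such pair, $v+kK(e_i-e_j)$ lies in $X+kB$. Its $i$-th coordinate exceeds $(a_i+1)Q$, and its $j$-th coordinate is below $(a_j-1)Q$. Every other coordinate $l$ is within $Q$ of $a_lQ$. The vector therefore determines $i$, $j$, and $v$. Hence
$$(\eta m/2)^2|X|\le|X+kB|\le(|\Omega_a|/|S_a|)^k|X|.$$
Summing over $a$ and using Lemma 3 gives $\mathrm{stab}_f(K)\le(\eta m/2)^{-2/k}+o(1)=e^{-t}+o(1)$.

For the second part, note that $\varepsilon\le\eta$ for large $m$, and fix a balanced election. By Lemmas 2 and 4, with probability at least $(1-\eta)e^{-2c\varepsilon}$, some $a\in A^\circ(x)$ leads by $2c\varepsilon$. Suppose this happens, and let a campaign change $x$ to $y$. Then $a$ is still a quota allocation. Any other quota allocation $b$ for $y$ has $\|b-a\|_\infty\le1$, so
$$\ln\frac{w_b(y)}{w_a(y)}-\ln\frac{w_b(x)}{w_a(x)}=c\,\langle y-x,\,b-a\rangle\le2c\varepsilon.\tag{3}$$
Thus $a$ still wins, and the election is $K$-robust. Since $2c\varepsilon=t+o(1)$, we get $\mathbb E\,\mathrm{rob}_f(K)\ge e^{-t}-o(1)$.

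The first part holds for every table, so $\mathrm{rob}_f(K_t)\to e^{-t}$ in probability. Both sides are nonincreasing in $t$ with values in $[0,1]$, and $e^{-t}$ decreases continuously from $1$ to $0$. The convergence is therefore uniform in $t$. ∎

Perturbed LRM uses the names of the parties. If $h\ge m^3$, this can be avoided, except for breaking ties, by first sorting the parties by their vote counts. Indeed, merging two parties shows that $\Pr[v_i-v_j=s]\le\Pr[v_i=0]\le m/n$ for each $s$. So with probability at least $1-m^3(4K_t+1)/n=1-o(1)$, all counts differ by more than $2K_t$, and no campaign changes their order. The proof above treats each balanced election separately, so it applies to the sorted election.

### 3.2 Efficient Computation

Perturbed LRM compares exponentially many allocations. We now replace its single lottery by a tree of small ones. In this section, real arithmetic, exponentials, logarithms, and reading one table entry each count as one operation. As in [3], the number of seats is treated as unary.

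**Theorem 3.** *Assume (1), let $1\le\theta\le\ln m$, and put $\Lambda=(\ln m)^{24/\theta}$. There is a quota method with a random table that uses $h^{O(1)}m^{O(\theta)}$ operations and satisfies, uniformly in $K$,*
$$\mathbb E\,\mathrm{rob}_f(K)\ge e^{-2c\varepsilon(12\Lambda-11)}-o(1).$$

For constant $\theta$, the time is polynomial and the margin is $\Omega(Q/(\ln m)^{1+24/\theta})$. For $\theta=(\ln\ln m)^2$ we have $\Lambda\to1$, so the method attains the optimal law of Theorem 2.

*Proof.* Put $\omega=\theta\ln m/\ln\ln m$, $R=6\ln m$, and $z_0=(\omega+1)\ln(\omega+1)+4\ln m$. Then $\Lambda=e^{4R/\omega}$. Define
$$V(z)=e^{|z-z_0|/\omega}-1,\qquad g(z)=\frac{1+V(z)}{2\omega}\,e^{-V(z)}.$$
The function $g$ is a continuously differentiable probability density on $\mathbb R$, under which $V$ is exponential with mean one. Furthermore,
$$|(\ln g)'|=V/\omega,\qquad e^{-z}g(z)\le e^{-z_0}(1+V)^{\omega+1}e^{-V}\le m^{-4}.\tag{4}$$

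*Construction.* Take a binary tree of depth $D=\lceil\log_2m\rceil\le R$ whose leaves are the parties. A *draft* at a leaf is an integer in $I=\{-2,\dots,h+2\}$. A draft at an inner node $u$ is a triple $\gamma=(\alpha,\beta,r)$, where the *parts* $\alpha$ and $\beta$ are drafts at the two children and $r$ is a positive integer. Each draft assigns a vector $a(\gamma)$ to the leaves below it. Let $s(\gamma)$ be the sum of this vector.

For each pair $(\alpha,\beta)$, the table holds a Poisson process of rate one on $(0,\infty)$, whose $r$-th point we call $T_\gamma$. For each draft at the root, it also holds an exponential variable $E_\gamma$ of mean one. All these processes and variables are independent.

For a vector $a$ on the leaves below $u$, define $w_a(x)$ using only these coordinates. Let $Z_u(s,x)$ be the total weight of such vectors with entries in $I$ and sum $s$. These numbers can be computed by dynamic programming.

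A leaf draft has *weight* $W_\gamma=w_{a(\gamma)}(x)$ and *load* $0$. For an inner draft, write $Z=Z_u(s(\gamma),x)$, and define its *offset*, weight, and load by
$$z_\gamma=\ln\frac{T_\gamma Z}{W_\alpha W_\beta},\qquad W_\gamma=W_\alpha W_\beta\,\frac{g(z_\gamma)}{T_\gamma}=Ze^{-z_\gamma}g(z_\gamma),$$
$$\mathrm{load}(\gamma)=V(z_\gamma)+\max\{\mathrm{load}(\alpha),\mathrm{load}(\beta)\}.$$
All three depend on $x$. A draft is *admissible* at $x$ if its load is at most $2R$ and $|a_i(\gamma)-x_i|<1$ on all its leaves. An admissible inner draft has admissible parts and offset at most $z^*=z_0+\omega\ln(1+2R)$.

The method lists the admissible drafts bottom-up. For each pair of admissible parts, it examines the Poisson points with offset at most $z^*$. It returns $a(\gamma)$ for the admissible root draft with sum $h$ that maximizes $W_\gamma/E_\gamma$. It returns the LRM allocation if there is no such draft, or as soon as it has examined more than
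$$J=m^3(h+5)e^{z^*+\omega}=h\,m^{O(\theta)}$$
points. So it satisfies quota and has the claimed running time.

Now fix a balanced election. We may assume that $\varepsilon\le\eta$ and $c\varepsilon\Lambda\le\omega/30$, since otherwise the claimed bound is $o(1)$.

*The weights at $x$.* Condition on the table below the node $u$, and fix $(\alpha,\beta)$. The mean and variance formulas for sums over a Poisson process give, for every $\Phi\ge0$,
$$\mathbb E\sum_rW_\gamma\Phi(z_\gamma)=W_\alpha W_\beta\int g\Phi,\qquad \mathrm{Var}\sum_r\frac{W_\gamma}Z=\frac{W_\alpha W_\beta}Z\int e^{-z}g^2\le\frac{W_\alpha W_\beta}{m^4Z}.\tag{5}$$
Apply the first identity inductively. The drafts with vector $a$ have expected total weight $w_a(x)$. Under this expected weight, the offsets at the inner nodes are independent with density $g$.

Let $M_u(s)$ be the total weight of the drafts at $u$ with sum $s$, divided by $Z_u(s,x)$. It has mean one, and it equals one at the leaves. Its conditional mean is a convex combination of products $M_{u'}(s')M_{u''}(s'')$, where $u'$ and $u''$ are the children and the two factors are independent. By (5), its expected absolute deviation from this conditional mean is at most $m^{-2}$. Hence $\zeta_u=\max_s\mathbb E|M_u(s)-1|$ satisfies $\zeta_u\le\zeta_{u'}+\zeta_{u''}+m^{-2}$. At the root, $\zeta_u\le1/m$, so $M_{\rm root}(h)<1/2$ has probability at most $2/m$.

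Let $S$ be the set of all root drafts with sum $h$. Let $S'$ consist of those with $a(\gamma)\in A^\circ(x)$ and load at most $R$. A sum of $D$ independent exponentials of mean one exceeds $R$ with probability at most $2^De^{-R/2}\le2/m^2$. A union bound over the $m$ root-to-leaf paths and Lemma 4 give $\mathbb E\,W(S\setminus S')\le(\eta+2/m)Z_{\rm root}(h,x)$. Therefore
$$\mathbb E\,\frac{W(S')}{W(S)}\ge1-\frac2m-2\Bigl(\eta+\frac2m\Bigr)=1-o(1).\tag{6}$$

*Derivatives.* Let $y$ be any real vector of fair shares. Consider a draft at an inner node $u$ with vector $a$, sum $s$, and $|a_i-y_i|\le3/2$ on all its leaves. Draw $b$ from the vectors counted in $Z_u(s,y)$, in proportion to their weights.

If $b_i-y_i\ge t\ge3$, then some other leaf has $b_j-y_j\le3/2$. Moving a seat from $i$ to $j$ keeps the entries in $I$ and, by (2), multiplies the weight by at least $e^{c(t-5/2)}$. Each image has at most $m\le e^{c/2}$ preimages, so $\Pr[b_i-y_i\ge t]\le e^{-c(t-3)}$. The lower tail is symmetric. Thus $|\partial_i\ln Z_u(s,y)|=c\,|\mathbb E(b_i-y_i)|\le4c$, and $|\partial_i\ln(Z_u/w_a)|\le6c$.

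Put $\psi_\gamma=\ln(W_\gamma/w_{a(\gamma)})$. It vanishes at the leaves, and
$$z_\gamma=\ln T_\gamma+\ln(Z_u/w_a)-\psi_\alpha-\psi_\beta,\qquad\psi_\gamma=\psi_\alpha+\psi_\beta+\ln g(z_\gamma)-\ln T_\gamma.$$
If leaf $i$ belongs to $\alpha$, then (4) and induction give
$$|\partial_iz_\gamma|\le6c+|\partial_i\psi_\alpha|,\qquad 6c+|\partial_i\psi_\gamma|\le\Bigl(1+\frac{V(z_\gamma)}\omega\Bigr)\bigl(6c+|\partial_i\psi_\alpha|\bigr)\le6c\,e^{\mathrm{load}(\gamma)/\omega}.\tag{7}$$

*The effect of a campaign.* Let a campaign change $x$ to $y$. Suppose that at one end of the segment from $x$ to $y$, a draft $\gamma$ is admissible and has load at most $R'\in\{R,2R\}$. Its entries stay within $3/2$ of the fair shares along the segment, so (7) applies.

Move along the segment from that end. As long as the load stays at most $4R$, each offset within $\gamma$ has changed by at most $12c\varepsilon\Lambda\le0.4\omega$. Each value $1+V$ has then grown by a factor of at most $e^{0.4}<3/2$. So the load is less than $\frac32R'+\frac12D\le2R'\le4R$. By continuity, this holds on the whole segment. We conclude:

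- (a) The load of $\gamma$ stays below $2R'$.
- (b) The value $\psi_\gamma$ changes by at most $12c\varepsilon(\Lambda-1)$.
- (c) If both parts of a draft are admissible at $y$, its offsets at $x$ and $y$ differ by at most $\omega$. Here we use that the first bound in (7) involves only the parts.

*Robustness.* Let $\xi=2c\varepsilon+24c\varepsilon(\Lambda-1)=2c\varepsilon(12\Lambda-11)$. By Lemma 2 and (6), with probability at least $e^{-\xi}-o(1)$, some $\gamma\in S'$ leads by $\xi$ at $x$. By (a), this draft is admissible after every campaign. By (3) and (b), it then still beats every other admissible draft in $S$.

It remains to check the limit $J$. By (c), every point examined after any campaign belongs to a draft whose offset at $x$ is at most $z^*+\omega$. For given $u$ and $s$, the expected number of these drafts is
$$e^{z^*+\omega}\;\mathbb E\sum_{s(\alpha)+s(\beta)=s}\frac{W_\alpha W_\beta}{Z_u(s,x)}=e^{z^*+\omega}.$$
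There are at most $m^2(h+5)$ pairs $(u,s)$. By Markov's inequality, with probability at least $1-1/m$ no campaign makes the method exceed the limit. Averaging over the elections and using Lemma 3 completes the proof. ∎

### 3.3 Multi-District Case

Now let there be $q$ districts, each with $m$ parties, $h$ seats, and $n$ voters, and put $N=qm$. Elections are uniform on $\Omega^q$, and the error is measured in each district. A campaign moves at most $K$ votes in total, each within its own district. We no longer assume (1).

The experiments in [3] indicate that more districts make tampering cheaper. For the margin, the next theorem shows that a loss of a factor $q$ is unavoidable if the districts are apportioned separately. If they are apportioned jointly, the loss is only logarithmic.

**Theorem 4.**

1. *Let $f$ have error below $\Delta$, where $\Delta=1$ or $h\ge\Delta m$. Let $K\geq1$ and $k=\lceil2\Delta/\varepsilon\rceil$. Then $\mathrm{stab}_f(K)\le(N/2)^{-1/k}$. If each district's seats depend only on its own votes, then $\mathrm{stab}_f(K)\le m^{-q/k}$.*
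2. *For $0<\delta<1/2$, there is a method with a random table that always has error below $1+\delta$ and has the following properties. If $\varepsilon\le\delta/4$, every fixed election is $K$-robust with probability at least $(1-2/N)N^{-24\varepsilon/\delta}$. Moving votes to a party within a district never costs it a seat in that district.*

*Proof.* For the first part, repeat the proof of Theorem 1 with one party $j$ in each district. This gives $1+q(m-1)\ge N/2$ disjoint translates. For separate districts, multiply the bounds of Theorem 1.

*Construction.* For the second part, redefine $c=6\ln N/\delta$, and put $\lambda=\delta c$. Let $A$ be the set of joint allocations. The table holds independent exponentials $E_p$, $p\in A$, of mean one. Put
$$F(a,p,x)=\ln w_a(x)-\lambda\,d(a,p)-\ln E_p,\qquad F(a,x)=\max_pF(a,p,x).$$
The method returns the $a\in A$ that maximizes $F(a,x)$, breaking ties by a fixed order.

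A *swap* moves a seat from a party $i$ with $a_i\ge1$ to another party $j$ in the same district. Its *gain* is $(a_i-x_i)+(x_j-a_j)-1$. It changes $\ln w_a(x)$ by $c$ times its gain, and it changes $\lambda d(a,p)$ by at most $\delta c$. If $|a_i-x_i|\ge1+\delta$, then another party in that district deviates in the opposite direction, so some swap has gain above $\delta$. Hence, for each $p$, every maximizer of $F(\cdot,p,x)$ has error below $1+\delta$.

*Robustness.* Fix $x$, and let $U_p=\max_ae^{-\lambda d(a,p)}w_a(x)$. At most $N^{2r}$ allocations are at distance $r$ from a given one, and $e^{-\lambda}=N^{-6}$. Therefore $\sum_pU_p\le(1-N^{-4})^{-1}\sum_aw_a(x)$.

Call $p$ *good* if all its swaps have gain below $\delta/2$. A swap with gain at least $\delta/2$ multiplies the weight by at least $N^3$. Each of the at most $N^2$ swaps is injective, so the allocations that are not good carry at most a $1/N$ share of the weight $w$. As $U_p\ge w_p(x)$, Lemma 2 shows that with probability at least $(1-2/N)e^{-4c\varepsilon}$, a good $p$ leads by $4c\varepsilon$ with respect to the weights $U$.

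Suppose this happens, and let a campaign change $x$ to $y$. All swaps of $p$ have gain below $\delta$ at $y$. For $a\ne p$, write $a-p$ as a sum of $d(a,p)$ swaps of $p$. Since $\|a-p\|_2^2\ge2d(a,p)$,
$$\ln\frac{w_a(y)}{w_p(y)}=c\,\langle a-p,\,y-p\rangle-\frac c2\|a-p\|_2^2<\lambda\,d(a,p).$$
So $p$ is the unique maximizer of $F(\cdot,p,y)$. If $a$ maximizes $F(\cdot,p',y)$ for some $p'\ne p$, the error bound gives $\|a-p\|_\infty\le2$. The campaign thus raises $F(a,p',\cdot)-F(p,p,\cdot)$ by at most $4c\varepsilon$, and this difference stays negative. The outcome remains $p$.

*Monotonicity.* Any two maximizers $a,b$ of $F(\cdot,x)$ satisfy $\|a-b\|_\infty\le1$. Otherwise, say $a_i\ge b_i+2$, and choose $j$ in the same district with $b_j>a_j$. Swap from $i$ to $j$ in $a$, and from $j$ to $i$ in $b$. The two gains sum to at least $1>2\delta$, so one swap increases $F$, a contradiction.

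Now move $x$ along a segment whose direction $\nu$ is a nonnegative combination of vectors $e_i-e_l$ within one district, with $i$ fixed. Differences of scores are affine along the segment. If the outcome switches from $a$ to $b$, both are maximizers at the switching point, and the fixed tie-breaking order forces $\langle\nu,b-a\rangle>0$. But $b_i=a_i-1$ would give $\langle e_i-e_l,b-a\rangle\le0$ for all $l$. So party $i$ never loses a seat. ∎

## 4 The Number of Seats a Campaign Can Buy

We return to a single district and consider campaigns with a goal. For a coalition $C\subseteq[m]$, write $a(C)=\sum_{i\in C}a_i$, and define
$$\mathrm{gain}(v,C)=\max_{d(v,v')\le K}f(v')(C)-f(v)(C).$$
Let $\Gamma(v)$ be the average of $\mathrm{gain}(v,C)$ over all $2^m$ coalitions.

If seats were divisible, the gain would be at most $\varepsilon$. Under a method with error below $\Delta$, a single party gains less than $\varepsilon+2\Delta$ seats. No method extends this protection to coalitions.

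**Theorem 5.** *Let $\Delta\ge1$ be an integer, and let $0<\beta\le1$. Suppose that $h\ge48\Delta m/\beta$, $Q\ge\sqrt m$, and $12\Delta\le\varepsilon\le\beta\Delta m/32$. Under every method with error below $\Delta$, all but a $\beta$ fraction of elections satisfy*
$$\Gamma(v)>\frac{\sqrt{\beta\varepsilon m}}{120}.$$

*Proof.* The idea is to charge the coalition a price per vote. Its optimal profit then varies slowly with the election, whereas seats are integers. This forces many parties to get more seats when they are in the coalition than when they are not.

Let $M=\sqrt{\beta\varepsilon m}/120$. Suppose that $G=\{v:\Gamma(v)\le M\}$ contains at least a $\beta$ fraction of elections. Put
$$\ell=6\Delta Q,\qquad K'=K-\ell\ge K/2,\qquad\lambda=32M/K'.$$
The assumptions on $Q$ and $\varepsilon$ give $\lambda\le1/4$. Let $G'$ be the set of elections within distance $\ell$ of $G$. Define
$$H(v,C)=\max_{d(v,v')\le K'}\bigl(f(v')(C)-\lambda\,d(v,v')\bigr).$$
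For each $(v,C)$, fix a maximizer $v^*(v,C)$, and let $a^{v,C}$ be its outcome. For a party $i$, write $C^+=C\cup\{i\}$, $C^-=C\setminus\{i\}$, and $u_i(v,C)=H(v,C^+)-H(v,C^-)$. Using each coalition's maximizer for the other coalition gives
$$a_i^{v,C^-}\le u_i(v,C)\le a_i^{v,C^+}.\tag{8}$$
Choose $v$, $C$, and $i$ independently and uniformly. We derive contradictory bounds on
$$p=\Pr[\,v\in G'\text{ and }u_i(v,C)\notin\mathbb Z\,].$$

*Upper bound.* Let $v$ be within distance $\ell$ of some $\tilde v\in G$. Each $v^*(v,C)$ is within distance $K$ of $\tilde v$, and $f(\tilde v)(C)$ has mean $h/2$. Hence
$$M\ge\mathbb E_C\,a^{v,C}(C)-\frac h2=\sum_i\mathbb E_C\Bigl[\Bigl([i\in C]-\frac12\Bigr)a_i^{v,C}\Bigr]=\frac14\sum_i\mathbb E_C\bigl[a_i^{v,C^+}-a_i^{v,C^-}\bigr].$$
By (8), each difference on the right is nonnegative, and it is at least $1$ if $u_i(v,C)\notin\mathbb Z$. Thus $p\le4M/m$.

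*Lower bound.* Let $j$ be the party after $i$ in cyclic order, and put $v^t=v+t(e_i-e_j)$ for $0\le t\le\ell$. Consider three conditions.

- (a) We have $v\in G$, and the gains at $v$ of $C^+$, $C^-$, and their complements sum to less than $32M$.
- (b) We have $v_j\ge\ell$, so that all $v^t$ are elections.
- (c) For $t\in\{0,\ell\}$ and both signs, $|v_i^*(v^t,C^\pm)-v_i^t|\le\Delta Q$.

For $v\in G$, the sum in (a) has mean $4\Gamma(v)\le4M$. So (a) holds with probability at least $7\beta/8$. By (F), condition (b) fails with probability at most $\ell m/n\le\beta/8$.

Each campaign changes at most $2K/(\Delta Q)\le\beta m/16$ vote counts by more than $\Delta Q$. A uniform choice between $C^+$ and $C^-$ is a uniform coalition independent of $i$, and $v\mapsto v^t$ is injective. Summing over both signs and both values of $t$, the probability that (b) holds and (c) fails is at most $\beta/4$. So all three conditions hold with probability at least $\beta/2$.

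Assume that they do. For each $t$ and each sign, the maximizer $v^*=v^*(v^t,C^\pm)$ satisfies
$$\lambda\,d(v^t,v^*)\le f(v^*)(C^\pm)-f(v^t)(C^\pm)\le\mathrm{gain}(v,C^\pm)+\mathrm{gain}(v,[m]\setminus C^\pm)<\lambda K'.$$
So $v^*$ is also within distance $K'$ of the neighbors of $v^t$ on the path. It follows that $H(v^t,C^\pm)$ changes by at most $\lambda$ per step, and $u_i(v^t,C)$ by at most $2\lambda$.

By (8) and (c), $|u_i(v^t,C)-v_i^t/Q|<2\Delta$ at both ends of the path. The fair share of $i$ grows by $6\Delta$, so $u_i$ grows by more than $2\Delta$. It therefore crosses at least $\Delta$ whole intervals between consecutive integers. Each crossing visits at least $\frac1{2\lambda}-1\ge\frac1{4\lambda}$ noninteger values.

All these $v^t$ lie in $G'$, and $v\mapsto v^t$ is injective. Summing over $t=1,\dots,\ell$ gives $\ell p\ge\frac\beta2\cdot\frac\Delta{4\lambda}$. Together with the upper bound,
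$$\frac{4M}m\ge p\ge\frac\beta{48Q\lambda}\ge\frac{\beta\varepsilon}{3072M}.$$
So $M^2\ge\beta\varepsilon m/12288$, which contradicts $M^2=\beta\varepsilon m/14400$. ∎

LRM matches this bound, even if the coalition is chosen after the election.

**Proposition 2.** *Let $h\ge m$, $Q\ge\sqrt m$, and $1\le\varepsilon\le m$. Under LRM, $\mathbb E_v\max_C\mathrm{gain}(v,C)\le36\sqrt{\varepsilon m}$.*

*Proof.* Put $\rho=\sqrt{\varepsilon/m}$. Let $Y$ be the largest number of fair shares that lie, modulo $1$, in an arc of length $\rho$. Let a campaign change $x$ to $y$ and the outcome from $a$ to $b$. Under LRM, all $x_i-a_i$ lie in some interval $[\sigma-1,\sigma]$, and all $y_i-b_i$ lie in some interval $[\sigma'-1,\sigma']$.

Suppose that $\sigma'\ge\sigma$. Each party with $b_i>a_i$ satisfies
$$y_i-x_i\ge\bigl(\sigma-(x_i-a_i)\bigr)+(b_i-a_i-1).$$
The first term is nonnegative, and it is below $\rho$ for at most $Y$ parties. Summing gives $\varepsilon\ge\rho\,(d(a,b)-Y)$. If $\sigma'<\sigma$, the symmetric argument applies to the parties that lose seats. So every gain is at most $Y+\varepsilon/\rho$.

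A nonincreasing function $\pi\ge0$ on $\mathbb N$ has sum at most $\pi(0)+\frac1Q\sum_s\pi(s)$ over any residue class modulo $Q$. Apply this in each coordinate and use (F). Then $r<m$ given parties have prescribed residues with probability at most $(1/Q+m/n)^r\le(2/Q)^r$.

Every arc of length $\rho$ lies in one of at most $2\sqrt m$ fixed arcs of length $2\rho$. Each of these contains at most $3\rho Q$ residues. Let $r=\lceil33\rho m\rceil$. If $r\ge m$, then $Y\le r$. Otherwise,
$$\Pr[Y\ge r]\le2\sqrt m\binom mr(6\rho)^r\le2\sqrt m\cdot2^{-r}\le\frac1m.$$
Hence $\mathbb EY\le r+1\le35\rho m$. Since $\rho m=\varepsilon/\rho=\sqrt{\varepsilon m}$, the claim follows. ∎

## 5 Conclusion and Future Work

The choice of method changes the cost of the first seat from order $Q/m$ to order $Q/\log m$, and it can do no more. No choice prevents a few seats' worth of votes from buying a coalition order $\sqrt m$ seats. Table 1 summarizes the bounds.

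| Quantity | Limit for all methods | Attained |
|---|---|---|
| Margin, quota methods | exponential law with mean $\frac{Q}{4\ln m}$ (Thm. 2) | the same law (Thm. 2) |
| Margin, polynomial-time quota methods | $O(Q/\log m)$ (Thm. 1) | $\Omega(Q/\log^{1+\alpha}m)$ for any $\alpha>0$ (Thm. 3) |
| Margin, $q$ districts, bounded error | $O(Q/\log(qm))$ (Thm. 4) | $\Omega(Q/\log(qm))$ (Thm. 4) |
| Coalition's gain from $\varepsilon Q$ votes | $\Omega(\sqrt{\varepsilon m})$ (Thm. 5) | $O(\sqrt{\varepsilon m})$ (Prop. 2) |

*Table 1: Bounds for typical elections, under the hypotheses of the respective results.*

The improvements are asymptotic, and the impossibility results concern uniformly distributed vote counts. We have not measured the gains on real election data.

Several questions remain open. Can one method combine exact quota, monotonicity, and a margin of order $Q/\log m$? Can the optimal law be attained in polynomial time, and with a short public seed in place of a random table? Finally, what is the best constant in the square-root law, and does LRM attain it?

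## References

1. M. Balinski and H. P. Young. *Fair Representation*. Yale University Press, 1982.
2. H. Barr, E. Hartman, Y. Aumann, and S. Kraus. Coalition tactics: Bribery and control in parliamentary elections. arXiv:2601.07279, 2026.
3. R. Bredereck, P. Faliszewski, M. Furdyna, A. Kaczmarczyk, J. Kaczmarek, M. Lackner, C. Laußmann, J. Rothe, and T. Seeger. How to tamper with a parliament: Strategic campaigns in apportionment elections. arXiv:2601.15855, 2026.
4. M. Bun, M. Gaboardi, M. Hopkins, R. Impagliazzo, R. Lei, T. Pitassi, S. Sivakumar, and J. Sorrell. Stability is stable: Connections between replicability, privacy, and adaptive generalization. In *Proc. STOC*, 2023.
5. T. Cesari and R. Colomboni. Sharp normalized covariance bounds and constant-stretch correlated sampling on the hypersimplex. arXiv:2607.13990, 2026.
6. P. Faliszewski, E. Hemaspaandra, and L. Hemaspaandra. How hard is bribery in elections? *Journal of Artificial Intelligence Research*, 35:485–532, 2009.
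7. S. Janson. Asymptotic bias of some election methods. arXiv:1110.6369, 2011.
8. G. Kehne, U. Schmidt-Kraepelin, and K. Sornat. Robust committee voting, or the other side of representation. arXiv:2506.18643, 2025.
9. G. Kindler, R. O'Donnell, A. Rao, and A. Wigderson. Spherical cubes and rounding in high dimensions. In *Proc. FOCS*, 2008.
10. C. T. Li and A. El Gamal. Strong functional representation lemma and applications to coding theorems. *IEEE Transactions on Information Theory*, 64, 2018.
11. F. Lindsten et al. Divide-and-conquer with sequential Monte Carlo. *Journal of Computational and Graphical Statistics*, 26, 2017.
12. F. McSherry and K. Talwar. Mechanism design via differential privacy. In *Proc. FOCS*, 2007.
13. G. Miller, R. Peng, and S. C. Xu. Parallel graph decompositions using random shifts. In *Proc. SPAA*, 2013.
14. A. Naor. Extension, separation and isomorphic reverse isoperimetry. arXiv:2112.11523, 2021.
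15. G. Petridis. New proofs of Plünnecke-type estimates for product sets in groups. *Combinatorica*, 32:721–733, 2012.
16. H. Plünnecke. Eine zahlentheoretische Anwendung der Graphentheorie. *Journal für die reine und angewandte Mathematik*, 243:171–183, 1970.
17. I. Ruzsa. Sets of sums and commutative graphs. *Studia Scientiarum Mathematicarum Hungarica*, 30, 1995.
18. K. Schuster, F. Pukelsheim, M. Drton, and N. Draper. Seat biases of apportionment methods for proportional representation. *Electoral Studies*, 22:651–676, 2003.
19. P. Stark and V. Teague. Verifiable European elections: Risk-limiting audits for D'Hondt and its relatives. *USENIX Journal of Election Technology and Systems*, 3(1):18–39, 2014.
20. J. Vander Woude, P. Dixon, A. Pavan, J. Radcliffe, and N. V. Vinodchandran. Geometry of rounding: Near optimal bounds and a new neighborhood Sperner's lemma. arXiv:2304.04837, 2023.
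21. D. Wagner. A generalized birthday problem. In *Proc. CRYPTO*, 2002.
22. L. Xia. Computing the margin of victory for various voting rules. In *Proc. EC*, pages 982–999, 2012.
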